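# A self-contained short proof of the Figiel–Johnson trace criterion for pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figiel and Johnson characterized the approximation property of a pair $(X,Y)$ by the vanishing of the traces of certain nuclear operators. We give a short proof that uses only the Hahn–Banach theorem for normed spaces and linear algebra. It needs neither their rank-one decomposition lemma nor Grothendieck's theorems on compact sets and compact convergence. The required nuclear operator is written down directly from the level sets of step functions.

## 1. The theorem and its known proofs

Let $X$ be a real or complex Banach space and $Y$ a closed subspace. Write $L(X)$ for the bounded operators on $X$, and $\mathcal F_Y$ for the finite-rank $F\in L(X)$ with $FY\subseteq Y$. The pair $(X,Y)$ has the *approximation property* (AP) if, on every compact subset of $X$, the identity $I$ can be uniformly approximated by members of $\mathcal F_Y$. For $Y=\{0\}$ this is the usual AP of $X$.

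We write $f\otimes x$ for the operator $z\mapsto f(z)x$. A *nuclear series* is a series $\sum_n f_n\otimes x_n$ with $f_n\in X^*$, $x_n\in X$ and $\sum_n\|f_n\|\,\|x_n\|<\infty$. Its sum is a *nuclear operator*.

**Theorem 1** (Figiel–Johnson [3, Theorem 2.1 of the arXiv version]). *Suppose that $X$ has the AP. Then $(X,Y)$ has the AP if and only if $\operatorname{tr}T=0$ for every nuclear operator $T$ on $X$ with $TX\subseteq Y$ and $TY=0$.*

### Previous proofs

The proof in [3] has two main ingredients.

For necessity, it shows that every member of $\mathcal F_Y$ is a sum of rank-one members of $\mathcal F_Y$, and classifies those. This is a special case of results on nest algebras; see [6]. Cai and Sun [1, Lemma 2.1 and Corollary 2.2] recently proved necessity without this decomposition. They identify the pairing of $T$ with $F\in\mathcal F_Y$ as the finite-dimensional trace of $FT$, and observe that $(FT)^2=0$. For the full characterization they refer to [3].

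For sufficiency, [3] separates $I$ from $\mathcal F_Y$ in the topology of compact convergence. It then cites Grothendieck's theorem that every functional continuous for this topology is given by a nuclear series ([4]; [5, 1.e.3]). This citation contains the analytic work. Its standard proof places a compact set in the closed convex hull of a null sequence [5, 1.e.2], transfers the functional to a subspace of $c_0(X)$, extends it by Hahn–Banach, and applies $c_0(X)^*=\ell_1(X^*)$.

The simplest previous proof I know of combines necessity from [1] with sufficiency from [3].

### What is new

The contribution is a simpler proof, which replaces both ingredients.

* **Sufficiency.** We separate in the normed space of bounded functions on the given compact set. A telescoping sum of step functions then gives an explicit nuclear series. No representation theorem is quoted, and the passage through null sequences, convex hulls and $c_0(X)$ disappears. This is the main saving.
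* **Necessity.** The pairing of $T$ with a finite-rank operator $F$ depends only on the operator $Y\to X/Y$ induced by $F$, which is zero when $F\in\mathcal F_Y$. No decomposition within $\mathcal F_Y$ or nilpotency argument is needed.

We prove the following form, which does not presuppose that the trace is well defined.

**Theorem 2.** *For any Banach space $X$ and closed subspace $Y$, the following are equivalent.*

*(a) The pair $(X,Y)$ has the AP.*

*(b) If the sum $T$ of a nuclear series $\sum_n f_n\otimes x_n$ satisfies $TX\subseteq Y$ and $TY=0$, then $\sum_n f_n(x_n)=0$.*

Theorem 2 contains Theorem 1. Indeed, suppose that $X$ has the AP. Apply (a)⇒(b), with the subspace $\{0\}$, to the difference of two nuclear series with the same sum $T$. This shows that $\operatorname{tr}T=\sum_n f_n(x_n)$ is independent of the series. Condition (b) for $Y$ is then exactly the trace condition in Theorem 1.

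I do not claim the statement of Theorem 2 as new. Figiel and Johnson remark that they assume the AP of $X$ in order to use nuclear operators rather than the projective tensor product.

## 2. Proof of Theorem 2

To a nuclear series $\sum_n f_n\otimes x_n$ with sum $T$, attach the linear functional
$$\varphi(S)=\sum_n f_n(Sx_n),\qquad S\in L(X).$$
Then $\varphi(I)=\sum_n f_n(x_n)$, and
$$\varphi(h\otimes x)=\sum_n f_n(x)\,h(x_n)=h(Tx)\qquad(h\in X^*,\ x\in X).\tag{1}$$

### (a) implies (b)

Suppose that $TX\subseteq Y$ and $TY=0$, and let $Q:X\to X/Y$ be the quotient map. Then $(u,Qx)\mapsto u(Tx)$ is a well-defined bilinear form on $Y^*\times(X/Y)$. It defines a linear functional $\psi$ on the algebraic tensor product $Y^*\otimes(X/Y)$, that is, on the finite-rank operators from $Y$ to $X/Y$. By (1),
$$\varphi(F)=\psi(QF|_Y)$$
for $F=h\otimes x$, and hence for every finite-rank $F\in L(X)$. So $\varphi$ vanishes on $\mathcal F_Y$.

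Rescale the terms so that $x_n\to0$ and $\sum_n\|f_n\|<\infty$. (Put $r_n=\sum_{k\ge n}\|f_k\|\,\|x_k\|$. Write each zero term as $0\otimes0$, and each other term with $\|x_n\|=\sqrt{r_n}$. Then $\|f_n\|\le2(\sqrt{r_n}-\sqrt{r_{n+1}})$.) For every $F\in\mathcal F_Y$,
$$|\varphi(I)|=|\varphi(I-F)|\le\Big(\sum_n\|f_n\|\Big)\sup_n\|x_n-Fx_n\|.$$
The set $\{0,x_1,x_2,\dots\}$ is compact, so (a) makes the right side arbitrarily small. Thus $\varphi(I)=0$.

### (b) implies (a)

Suppose that $I$ cannot be uniformly approximated by members of $\mathcal F_Y$ on the compact set $K$. Apply Hahn–Banach in the space of bounded functions $K\to X$ with the supremum norm. We obtain a bounded linear functional $\Phi$ with
$$\Phi(I|_K)=1,\qquad \Phi(F|_K)=0\quad(F\in\mathcal F_Y).$$

By compactness, there are maps $p_m:K\to X$ with finitely many values and $\|p_m-I|_K\|_\infty\le2^{-m}$ for $m\ge1$. Put $p_0=0$ and $g_m=p_m-p_{m-1}$. Then
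$$I|_K=\sum_m g_m,\qquad \sum_m\|g_m\|_\infty<\infty.$$
For each of the finitely many values $v$ of $g_m$, define $f_{m,v}\in X^*$ by
$$f_{m,v}(x)=\Phi\big(\mathbf 1_{\{g_m=v\}}\,x\big).$$
For fixed $m$ the sets $\{g_m=v\}$ are disjoint, so $\big|\sum_v f_{m,v}(z_v)\big|\le\|\Phi\|$ whenever all $\|z_v\|\le1$. Taking the supremum over the $z_v$ gives $\sum_v\|f_{m,v}\|\le\|\Phi\|$. Since $\|v\|\le\|g_m\|_\infty$, the series
$$T=\sum_{m}\sum_v f_{m,v}\otimes v$$
is nuclear. Its attached functional is
$$\varphi(S)=\sum_m\sum_v f_{m,v}(Sv)=\sum_m\Phi(S\circ g_m)=\Phi(S|_K).$$
Hence $\varphi(I)=1$, and $\varphi$ vanishes on $\mathcal F_Y$.

If $h|_Y=0$ or $x\in Y$, then $h\otimes x$ maps $Y$ into $Y$, so $h(Tx)=0$ by (1). By Hahn–Banach, the first case gives $TX\subseteq Y$ and the second gives $TY=0$. As $\varphi(I)=1$, condition (b) fails. $\blacksquare$

## 3. Comparison and credits

The table lists the steps that have been removed. "Cited" means that the step occurs in the standard proof of the quoted representation theorem.

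| Step | Proof in [3] | [1] combined with [3] | This proof |
|---|---|---|---|
| Rank-one decomposition within $\mathcal F_Y$ | used | no | no |
| Finite-dimensional trace and nilpotency of $FT$ | no | used | no |
| Separation in a locally convex operator topology | used | used | normed space only |
| Compact sets lie in closed convex hulls of null sequences | cited | cited | no |
| Transfer and extension of the functional to $c_0(X)$ | cited | cited | no |
| $c_0(X)^*=\ell_1(X^*)$ | cited | cited | a finite-sum estimate only |

In their place, the proof uses one bilinear form and one telescoping sum. Its case $Y=\{0\}$ is a complete proof of Grothendieck's classical trace criterion for the AP [5, 1.e.4], which [3] takes as an input.

The strategy of separating $I$ from $\mathcal F_Y$, and the final test on rank-one operators, are those of [3], following Grothendieck [4]. The rescaling of a nuclear series is classical, and both earlier arguments also rely on it. Expanding a function as an absolutely convergent series of simple functions is a standard device in vector integration; see [2]. Successive finite nets also underlie the usual proof of [5, 1.e.2]. Here the separating functional is applied directly to the step functions that those nets define, which makes the intermediate constructions unnecessary.
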